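\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}

\title{Disjointness of powers and partial mixing for\\ rank-one transformations with bounded cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ryzhikov asked whether the positive powers of a weakly mixing rank-one transformation with bounded cuts and unbounded spacers must be pairwise disjoint. We show that they need not be, and we find the exact cutoff for the pair $T$, $T^N$ when $N\ge3$. If $N$ has a prime factor greater than $R$, then every weakly mixing rank-one transformation built with at most $R$ subcolumns per stage is spectrally disjoint from its $N$th power. If it has none, then some such transformation is isomorphic to its $N$th power, and its spacers may grow arbitrarily slowly. We also prove Ryzhikov's conjecture that there is a partially mixing transformation of Chacon type.
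\end{abstract}

\section*{Introduction}

A rank-one transformation is built by repeatedly cutting a column into subcolumns, adding spacers and restacking. It has \textbf{bounded cuts} when the number of subcolumns is bounded over all stages. The basic examples are the transformations of \textbf{Chacon type}, which use three subcolumns at every stage and place $s_n$ spacers over the middle one at stage $n$. Chacon's transformation is the case $s_n=1$.

Two transformations are \textbf{disjoint} when the product measure is their only joining. They are \textbf{spectrally disjoint} when their maximal spectral types on functions of mean zero are mutually singular, and this implies disjointness \cite{HP}. Disjointness of the powers of one transformation has received much attention since Bourgain, Sarnak and Ziegler \cite{BSZ} showed that it implies orthogonality to the M\"obius function. For rank-one transformations with bounded cuts and bounded spacers, the problem was taken up by Bourgain \cite{B13}. Ryzhikov \cite{Rbounded} proved that the positive powers of such a transformation are pairwise disjoint if it is weakly mixing. El Abdalaoui, Lema\'nczyk and de la Rue \cite{ALR} proved spectral disjointness, also for a class of constructions whose parameters stabilize, with bounded spacers, along a subsequence of stages. Some hypothesis is needed, since there are weakly mixing rank-one transformations isomorphic to their squares \cite{Ageev}, \cite{Dan}.

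In \cite[Section 3]{Rchacon}, Ryzhikov raised two problems about bounded cuts with unbounded spacers. He asked whether weak mixing still forces the positive powers to be pairwise disjoint, and he conjectured that some transformation of Chacon type is partially mixing. Here $T$ is \textbf{$\alpha$-partially mixing} if
\[
\liminf_{t\to\infty}\mu(A\cap T^{-t}B)\ge\alpha\,\mu(A)\mu(B)
\]
for all measurable $A$ and $B$. We settle both problems.

\subsection*{Main results}

The answer to the question is no, and no growth condition on the spacers that permits them to tend to infinity changes this.

\begin{theorem}\label{iso}
Let $R\ge2$, let $N\ge3$ have no prime factor greater than $R$, and let $\psi(n)\to\infty$. There is a weakly mixing rank-one transformation $T$, built with at most $R$ subcolumns per stage, which is isomorphic to $T^N$. For all large $n$, it has at most $\psi(n)$ spacers over each subcolumn at stage $n$.
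\end{theorem}

Only small primes can be involved in such a failure. The next theorem assumes nothing about the spacers beyond finiteness of the measure.

\begin{theorem}\label{disj}
Let $T$ be a rank-one transformation built with at most $R$ subcolumns per stage. Let $p,q\ge1$ be such that some prime greater than $R$ divides the numerator or denominator of $p/q$ in lowest terms. Then the continuous parts of the maximal spectral types of $T^p$ and $T^q$ are mutually singular.
\end{theorem}

In particular, if $T$ is weakly mixing then its powers by distinct primes greater than $R$ are disjoint, which is what the criterion of \cite{BSZ} requires. The two theorems combine into an exact cutoff.

\begin{theorem}\label{cutoff}
Let $R\ge2$ and $N\ge3$, and let $\mathcal R$ be the class of weakly mixing rank-one transformations built with at most $R$ subcolumns per stage. The following are equivalent:
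\begin{itemize}
\item $N$ has a prime factor greater than $R$;
\item every $T\in\mathcal R$ is spectrally disjoint from $T^N$;
\item every $T\in\mathcal R$ is disjoint from $T^N$;
\item no $T\in\mathcal R$ is isomorphic to $T^N$.
\end{itemize}
\end{theorem}

The conjecture is true.

\begin{theorem}\label{partial}
There is a transformation of Chacon type which is $\frac16$-partially mixing.
\end{theorem}

The proof of Theorem \ref{partial} keeps one large spacer amount through a long run of stages, so that mixing at an earlier scale is visible at later times. This technique is due to Creutz \cite{Creutz}, whose examples obtain their mixing from staircase stages with unboundedly many subcolumns. Those stages are not available to us. Instead we use a ternary digit estimate, of the kind proved for Chacon's transformation in \cite{JPRR}, to find a spacer amount which is not a difference of two nonmixing times.

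\subsection*{Further directions}

Our results do not decide the pair $T$, $T^2$. Nor do they decide $T^p$, $T^q$ when neither exponent divides the other and $p/q$ involves only primes at most $R$. We expect no further exceptions.

\begin{conjecture}
Let $T$ be a weakly mixing rank-one transformation with bounded cuts and let $p>q\ge1$. Then $T^p$ and $T^q$ are disjoint unless $p/q$ is an integer greater than $2$.
\end{conjecture}

\subsection*{Frozen spectral measures}

The arguments of \cite{Rbounded} and \cite{ALR} use weak limits of powers of $T$ which are nontrivial analytic functions of $T$. They find these limits in stages with bounded spacers, so we need another method. We study the spectral measure near a frequency $\theta$, at the scale of one column, with the phases contributed by the spacers held at their values at $\theta$. Bourgain \cite{B13} separates the variables in this way when the spacers are bounded. We show that, for arbitrary spacers, the resulting errors are square summable when measured in $L^2$ norms. This lets us add up arbitrarily small discrepancies between two measures over all scales, in the manner of Kakutani \cite{Kak}.

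\subsection*{Organization of the paper}

Section \ref{prelim} fixes notation. Sections \ref{isosec} and \ref{pmsec} contain the constructions proving Theorems \ref{iso} and \ref{partial}. Section \ref{frozensec} develops frozen spectral measures, and Section \ref{disjsec} uses them to prove Theorems \ref{disj} and \ref{cutoff}.

\section{Definitions and preliminaries}\label{prelim}

Write $\T=\mathbb R/\Z$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{definition}
A \textbf{rank-one transformation} is built from columns $C_n$ of height $h_n$, with $h_0=1$. At stage $n$, cut $C_n$ into $r_n\ge2$ subcolumns of equal width, add $s_{n,i}\ge0$ spacers over subcolumn $i$ for $0\le i\le r_n-2$, and stack from left to right to form $C_{n+1}$. The transformation $T$ moves each level to the one above it.
\end{definition}

A taller first column, or spacers over the last subcolumn, can be absorbed into the other spacers without changing $T$ or the $r_n$. The copies of $C_n$ in $C_{n+1}$ start at the \textbf{positions}
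\[
c_{n,i}=ih_n+\sum_{j<i}s_{n,j},\qquad 0\le i<r_n .
\]
Put $w_n=r_0\cdots r_{n-1}$ and $s_n=\sum_is_{n,i}$. We always assume that the $r_n$ are bounded and that $h_n/w_n$ is bounded. The second condition is equivalent to $\sum s_n/w_n<\infty$ and says that the space $X$ has finite measure. We normalize the measure $\mu$ to be a probability, so the base $I_n$ of $C_n$ has measure $\mu(I_0)/w_n$. Every such $T$ is ergodic.

\begin{definition}
A \textbf{level function} of $C_n$ is a function which is constant on each level and vanishes off $C_n$. For such an $f$ and $k\ge n$, write $f_k(x)$ for its value on level $x$ of $C_k$, with $f_k(x)=0$ for integers $x\notin[0,h_k)$.
\end{definition}

Level functions are dense in $L^1$ and in $L^2$.

\begin{lemma}\label{eigen}
If $e(\theta)$ is an eigenvalue of $T$ then $\max_i\|c_{n,i}\theta\|\to0$.
\end{lemma}
\begin{proof}
Let $F$ be an eigenfunction of modulus one and let $F_n\to F$ in $L^1$, where $F_n$ is a level function of $C_n$. On the first subcolumn of $C_n$, whose measure is bounded below, $F_n\circ T^{c_{n,i}}=F_n$ and $F\circ T^{c_{n,i}}=e(c_{n,i}\theta)F$.
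\end{proof}

\begin{notation}
For $x\in I_n$, let $\cdots<\tau_{-1}<\tau_0=0<\tau_1<\cdots$ be the times at which the orbit of $x$ visits $I_n$. Write $\E_n$ for the mean over $I_n$. The increments $\tau_{j+1}-\tau_j\ge h_n$ form a stationary sequence.
\end{notation}

Let $k\ge n$ and $Q=w_k/w_n$, and let $0=\gamma_0<\dots<\gamma_{Q-1}$ be the positions of the copies of $C_n$ in $C_k$. Suppose $x\in I_k$ visits $I_k$ at times $\tau'_j$. If $i+j=i'+Qj'$ with $0\le i,i'<Q$, then
\begin{equation}\label{visits}
\tau_j(T^{\gamma_i}x)=\gamma_{i'}-\gamma_i+\tau'_{j'}(x).
\end{equation}

Let $\sigma_n$ be the spectral measure of $1_{I_n}/\sqrt{\mu(I_n)}$. It is the probability measure on $\T$ with Fourier series $\sum_j\E_ne(\tau_j\theta)$. Comparing Fourier coefficients by means of \eqref{visits} gives the standard Riesz product relations (see \cite{B93})
\begin{equation}\label{riesz}
\sigma_n=\Delta_n\sigma_{n+1},\qquad \sigma:=\sigma_0=D_n\sigma_n,
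\end{equation}
where $\Delta_n(\theta)=r_n^{-1}|\sum_ie(c_{n,i}\theta)|^2$ and $D_n=\Delta_0\cdots\Delta_{n-1}$. The polynomial $D_n$ has mean one and degree less than $h_n$. Since it has finitely many zeros, the continuous parts of all the $\sigma_n$ are equivalent. So the continuous part $\sigma_c$ of $\sigma$ is the continuous part of the maximal spectral type of $T$.

\begin{notation}
For a measure $\lambda$ on $\T$, an integer $q\ge1$ and $a\in\T$, the \textbf{lift} $\lambda(qt+a)$ is the measure with Fourier series $\sum_k\hat\lambda(k)e(k(qt+a))$. It is invariant under translation by $1/q$, and its image under $t\mapsto qt+a$ is $\lambda$.

For a trigonometric polynomial $V$, let $\A_qV(y)=q^{-1}\sum_{qt=y}V(t)$. Its Fourier coefficients are $\hat V(qk)$, and $\int V(t)Z(qt)\,d\lambda(qt)=\int(\A_qV)Z\,d\lambda$ for continuous $Z$.
\end{notation}

\section{Transformations isomorphic to one of their powers}\label{isosec}

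Fix $N\ge3$ and write $N=\rho_1\cdots\rho_m$ with $2\le\rho_j\le R$. We group the stages into \textbf{rounds} of $m$ stages, with $\rho_1,\dots,\rho_m$ subcolumns. In this section only, $C_n$, $h_n$ and $c_{n,i}$ (for $0\le i<N$) refer to rounds, so $w_n=N^n$. Implied constants depend only on $N$.

The aim is to make $c_{n+1,i}$ agree with $Nc_{n,i}$ up to times at which $T$ is nearly the identity. The isomorphism will then be a limit of the maps sending level $x$ of $C_n$ to level $Nx$ of $C_{n+1}$.

\begin{definition}
A round is \textbf{periodic} with step $A\ge h_n$ if its $j$th stage places consecutive copies at distance $A\rho_1\cdots\rho_{j-1}$. Then $c_{n,i}=iA$, and every spacer amount is $A-h_n$.
\end{definition}

\begin{definition}
A round is \textbf{twisted} by $b$ modulo $P$ if each of its stages places each copy at the lowest available position divisible by $P$, with one exception: the last copy of the last stage goes to the lowest available position congruent to $b$ modulo $P$.
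\end{definition}

In a twisted round every spacer amount is less than $P$. Put $N'=N-N/\rho_m$. Then $c_{n,i}\equiv0$ for $i<N'$ and $c_{n,i}\equiv b$ for $i\ge N'$, modulo $P$. Since $N\ge3$, we have $2\le N'<N$.

Set $P_0=1$, $P_1=N+1$ and $a_1=0$. Suppose $C_{a_k}$ has been built, that $P_k\ge h_{a_k}$, and that $P_k$ is coprime to $NP_{k-1}$. Let $L_k$ be the order of $N$ modulo $P_k$. Choose $b_k>a_k$ so large that
\[
M_k:=N^{b_k-a_k}\ge2^kL_k\qquad\text{and}\qquad\psi(n)\ge NP_k\ \text{ for all }n\ge b_k,
\]
and put $a_{k+1}=b_k+L_k$.
\begin{itemize}
\item For $a_k\le n<b_k$, round $n$ is periodic with step $N^{n-a_k}P_k$.
\item For $1\le j\le L_k$, round $b_k+j-1$ is twisted by $N^jP_{k-1}$ modulo $P_k$.
\item $P_{k+1}$ is the least integer $P\ge h_{a_{k+1}}$ with $P\equiv NP_{k-1}\pmod{P_k}$ and $P\equiv1\pmod N$.
\end{itemize}
Then $P_{k+1}$ is coprime to $NP_k$, so the induction continues. Call the resulting transformation $T$.

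\subsection{Basic properties}

The spacer amount in the rounds $a_k\le n<b_k$ is $P_k-h_{a_k}$, and $P_{k+1}-h_{a_{k+1}}<NP_k$. Hence all spacer amounts in the rounds $b_k\le n<b_{k+1}$ are less than $NP_k$. This gives the bound by $\psi$ in Theorem \ref{iso}.

Also $h_{b_k}=(M_k-1)P_k+h_{a_k}$, so $P_{k+1}=N^{L_k}(M_k+O(1))P_k$. Therefore
\[
\frac{P_{k+1}}{w_{a_{k+1}}}=\frac{P_k}{w_{a_k}}\bigl(1+O(1/M_k)\bigr),
\]
and so $h_{a_k}\le P_k=O(w_{a_k})$. In particular the measure is finite.

\begin{lemma}\label{defect}
Let $a_k\le n<a_{k+1}$ and $\delta_{n,i}=c_{n+1,i}-Nc_{n,i}$. If $n<b_k-1$ then $\delta_{n,i}=0$. Otherwise $\delta_{n,i}=uNP_{k-1}+vP_k$ for integers $u,v=O(1)$, and one can take $u=0$ unless $n=b_k-1$ or $n=a_{k+1}-1$.
\end{lemma}
\begin{proof}
The first claim is clear. All spacer amounts in rounds $n$ and $n+1$ are $O(P_k)$, so $\delta_{n,i}=O(P_k)$. It remains to compute modulo $P_k$.

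For $n=b_k-1$, the residue is $0$ or $NP_{k-1}$. For $b_k\le n<a_{k+1}-1$ it is $0$, since each twist is $N$ times the previous one. For $n=a_{k+1}-1$ we have $c_{n+1,i}=iP_{k+1}\equiv iNP_{k-1}$, while $Nc_{n,i}$ is congruent to $0$ or to $N^{L_k+1}P_{k-1}\equiv NP_{k-1}$.
\end{proof}

\begin{proposition}\label{wm}
$T$ is weakly mixing.
\end{proposition}
\begin{proof}
Let $e(\theta)$ be an eigenvalue and let $0<\epsilon<1/(8N)$. By Lemma \ref{eigen}, there is $k$ with $\|c_{n,i}\theta\|\le\epsilon$ for all $n\ge a_k$ and all $i$. Since $c_{a_k,1}=P_k$, there is an integer $x$ with $|\theta-x/P_k|\le\epsilon/P_k$.

In the round $n$ twisted by $N^jP_{k-1}$, let $b=c_{n,N'}-c_{n,N'-1}-c_{n,1}$. This is a difference of two spacer amounts, so $|b|<P_k$. Also $b\equiv N^jP_{k-1}\pmod{P_k}$ and $\|b\theta\|\le3\epsilon$. Hence
\[
\|N^jP_{k-1}x/P_k\|\le4\epsilon<\frac1{2N}\qquad(1\le j\le L_k).
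\]
These points form a subset of $\T$ invariant under multiplication by $N$, so they are all $0$. As $P_k$ is coprime to $NP_{k-1}$, it divides $x$, and $\|\theta\|\le\epsilon$. Thus $e(\theta)=1$.
\end{proof}

\subsection{The isomorphism}

For a level function $g$ of $C_n$ and $u\in\Z$, put
\[
\omega_n(g,u)=\frac1{w_n}\sum_{y\in\Z}|g_n(y+u)-g_n(y)|.
\]
This is even and subadditive in $u$. It is nonincreasing in $n$, since $g_{n+1}$ is a sum of $N$ translates of $g_n$.

\begin{definition}
A function $g$ with $|g|\le1$ is \textbf{$k$-periodic} if it is a level function of $C_{b_k}$ and $g_{b_k}$ agrees on $[0,h_{b_k})$ with a function of period $P_k$.
\end{definition}

Every level function of $C_{a_k}$ bounded by $1$ is $k$-periodic. So a $k$-periodic function is $j$-periodic for all $j\ge k$. For $k$-periodic $g$,
\begin{equation}\label{rigid}
\omega_{b_k}(g,P_k)\le2P_k/w_{b_k}=O(1/M_k).
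\end{equation}

For $g\in L^1$, let $V_ng$ be the level function of $C_n$ whose value on level $x$ is the mean of $g$ over level $Nx$ of $C_{n+1}$. This makes sense because $Nh_n\le h_{n+1}$, and $\|V_ng\|_1\le N\|g\|_1$.

\begin{lemma}\label{cauchy}
If $g$ is $k$-periodic then
\[
\sum_{n\ge b_k-1}\|V_{n+1}g-V_ng\|_1\le\mu(X\setminus C_{b_k-1})+O\bigl(\omega_{b_k}(g,NP_{k-1})+2^{-k}\bigr).
\]
\end{lemma}
\begin{proof}
Let $0\le x<h_n$ and $y=c_{n+1,i}+Nx$. On level $c_{n,i}+x$ of $C_{n+1}$, the function $V_ng$ equals $g_{n+2}(y)$ and $V_{n+1}g$ equals $g_{n+2}(y-\delta_{n,i})$. Therefore
\[
\|V_{n+1}g-V_ng\|_1\le\mu(C_{n+1}\setminus C_n)+N\sum_i\omega_{n+2}(g,\delta_{n,i}).
\]
By Lemma \ref{defect} and \eqref{rigid}, for $j\ge k$ the last terms with $n\ge b_k-1$ and $a_j\le n<a_{j+1}$ sum to
\[
O\bigl(L_j/M_j+\omega_{b_j}(g,NP_{j-1})\bigr).
\]
Here $L_j/M_j\le2^{-j}$. For $j>k$, \eqref{rigid} also gives $\omega_{b_j}(g,NP_{j-1})=O(2^{-j})$.
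\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Only the isomorphism remains to be proved. By Lemma \ref{cauchy} and the density of level functions, $V_n$ converges strongly on $L^1$ to an operator $V$ of norm at most $N$.

We have $V_n1=1_{C_n}$. On unions of levels of $C_{n+1}$, the operator $V_n$ takes indicators to indicators and respects intersections. Hence $V1_A=1_{\Phi(A)}$ for a homomorphism $\Phi$ of the measure algebra. For bounded $g$, the functions $V_n(g\circ T^N)$ and $(V_ng)\circ T$ agree on all levels of $C_n$ except the top one. So
\[
V(g\circ T^N)=(Vg)\circ T .
\]
Thus $\mu\circ\Phi$ is a $T^N$-invariant probability measure bounded by $N\mu$. By Proposition \ref{wm} it equals $\mu$. So $V$ is an isometry, and it suffices to show that its range is dense.

Let $f$ be a level function of $C_{a_{k-1}}$ with $|f|\le1$. Let $\bar f$ have period $P_k$ and agree with $f_{a_k}$ on $[0,P_k)$. As $N$ is invertible modulo $P_k$, there is $\bar g$ of period $P_k$ with $\bar g(Nx)=\bar f(x)$. Let $g$ be the $k$-periodic function given by $\bar g$. Then $V_{b_k-1}g=f$, and
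\begin{align*}
\omega_{b_k}(g,NP_{k-1})&\le\frac{M_k}{w_{b_k}}\sum_{x\bmod P_k}|\bar f(x+P_{k-1})-\bar f(x)|+\frac{2NP_{k-1}}{w_{b_k}}\\
&\le\omega_{a_k}(f,P_{k-1})+O(1/M_k)=O(2^{-k}),
\end{align*}
where the last step uses \eqref{rigid} for the $(k-1)$-periodic function $f$. By Lemma \ref{cauchy}, $\|Vg-f\|_1\le\mu(X\setminus C_{b_k-1})+O(2^{-k})$. For fixed $f$, this tends to zero as $k\to\infty$.
\end{proof}

\section{Partial mixing}\label{pmsec}

In this section all transformations are of Chacon type, so $c_{n,1}=h_n$, $c_{n,2}=2h_n+s_n$ and $h_{n+1}=3h_n+s_n$.

\begin{definition}
Let $A$ and $B$ be unions of levels of $C_n$, with index sets $A_n,B_n\subseteq[0,h_n)$, and put $k_n(r)=|A_n\cap(B_n-r)|$. An integer $r$ is \textbf{$\epsilon$-bad} for $(A,B)$ at stage $n$ if
\[
k_n(r)<\frac{|A_n||B_n|}{h_n^2}(h_n-|r|)-\epsilon h_n .
\]
\end{definition}

This forces $|r|<h_n$, and it depends only on the construction up to $C_n$.

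\subsection{Eventually constant spacers}

Let $S$ be of Chacon type with $s_n=M\ge1$ for all $n\ge n_0$, where $M$ is coprime to $3h_{n_0}$. Then $M$ is coprime to $h_n$ for all $n\ge n_0$. By Lemma \ref{eigen}, an eigenvalue $e(\theta)$ satisfies $M\theta\in\Z$ and $\|h_n\theta\|\to0$. So $S$ is weakly mixing.

\begin{lemma}\label{sparse}
Let $f$ and $g$ be level functions of mean zero and let $\delta>0$. The number of integers $t$ with $|t|<h_n$ and $|\int f\cdot g\circ S^t\,d\mu|>\delta$ is $o(h_n^{1/3})$.
\end{lemma}
\begin{proof}
We may assume $|f|,|g|\le1$ and, by symmetry, $t\ge0$. Let $n$ be large, $J=\lfloor n/4\rfloor$ and $\lambda=h_J+M/2$.

The subcolumns containing a point of $I_J$ at stages $J,J+1,\dots$ are the digits of a uniformly distributed $3$-adic integer $\xi$, and the return map to $I_J$ is $\xi\mapsto\xi+1$. Since $c_{J+i,1}=3^i\lambda-M/2$ and $c_{J+i,2}=2\cdot3^i\lambda$,
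\[
\tau_m=m\lambda-\tfrac M2Z_m ,
\]
where $Z_m$ is the net increase in the number of digits equal to $1$ from $\xi$ to $\xi+m$. For $0\le m\le3^n$ we have $Z_m=O(n)$, since a carry beyond the digits of $m$ changes this number by at most one.

For $|z|=1$ put $\chi(m)=\E_Jz^{Z_m}$. Conditioning on the lowest digit of $\xi$ gives $\chi(3m)=\chi(m)$ and
\[
3\chi(3m+1)=(z+\bar z)\chi(m)+\chi(m+1),\qquad3\chi(3m+2)=\chi(m)+(z+\bar z)\chi(m+1).
\]
Let $\beta=(1+|z+\bar z|)/3$. Appending a ternary digit to $m$ does not increase $\max(|\chi(m)|,|\chi(m+1)|)$. Appending $1$ or $02$ multiplies it by at most $\beta$. So $|\chi(m)|\le\beta^{v(m)}$, where $v(m)$ counts the occurrences of $1$ and of $02$ in the ternary expansion of $m$.

Take $z=e(M\theta/2)$ with $\theta\in[0,1)$. Then $\beta<1$ for all but finitely many $\theta$, and the spectral measure of $g$ is continuous. So there is $K$, independent of $n$, such that
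\[
\|g^{(m)}\|_2\le\delta/3\ \text{ whenever }v(m)>K,\qquad\text{where }g^{(m)}=\sum_u\E_J[1_{\tau_m=u}]\;g\circ S^{t-u}.
\]

For a level $a$ of $C_J$, let $m=\lfloor(a+t)/\lambda\rfloor$. This is $m_0$ or $m_0+1$, where $m_0=\lfloor t/\lambda\rfloor$. For all but $O(n)$ levels $a$, every possible value of $a+t-\tau_m$ lies in $[0,h_J)$. On such a level $g^{(m)}$ is constant and equals the mean of $g\circ S^t$. Hence
\[
\Bigl|\int f\cdot g\circ S^t\,d\mu\Bigr|\le\|g^{(m_0)}\|_2+\|g^{(m_0+1)}\|_2+O(n/h_J).
\]
For large $n$, this is at most $\delta$ unless $v(m_0)\le K$ or $v(m_0+1)\le K$. A word avoiding $1$ and $02$ has the form $2\cdots20\cdots0$, so the number of such $m_0$ is bounded by a polynomial in $n$. Each accounts for $O(\lambda)=O(3^{n/4})$ values of $t$.
\end{proof}

\begin{lemma}\label{fewbad}
Let $A$ and $B$ be unions of levels of a column of $S$ and let $\epsilon>0$. The number of $\epsilon$-bad integers for $(A,B)$ at stage $n$ is $o(h_n^{1/3})$.
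\end{lemma}
\begin{proof}
For $|r|<h_n$, let $F=1_A\cdot1_B\circ S^r-\mu(A)\mu(B)$. Let $E$ be the union of the levels $a$ of $C_n$ with $0\le a+r<h_n$. These levels are consecutive, so for any $\Lambda\ge1$,
\[
\mu(I_n)\bigl|k_n(r)-\mu(A)\mu(B)(h_n-|r|)\bigr|=\Bigl|\int_EF\,d\mu\Bigr|\le\Bigl\|\frac1\Lambda\sum_{i=0}^{\Lambda-1}F\circ S^i\Bigr\|_2+O(\Lambda/h_n).
\]
Let $\Theta$ be the projection onto the constants. As $S^r$ approaches $\Theta$ in the weak operator topology, the norm on the right approaches that of the corresponding average of $1_{A\times B}-\mu(A)\mu(B)$ under $S\times S$. By weak mixing, we can fix $\Lambda$ so that the latter is less than $\epsilon/2$.

Now $h_n\mu(I_n)\to1$, $|A_n|/h_n\to\mu(A)$ and $|B_n|/h_n\to\mu(B)$. So there is a weak neighborhood of $\Theta$ which, for large $n$, contains no $S^r$ with $r$ bad. We may take it to be defined by finitely many pairs of level functions of mean zero, and Lemma \ref{sparse} applies.
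\end{proof}

\subsection{The construction}

Put $n_1=0$ and $M_1=1$. Suppose the construction has been carried out up to $C_{n_i}$ and that $M_i$ is coprime to $3h_{n_i}$. Apply Lemma \ref{fewbad} to the transformation obtained by continuing with $s_n=M_i$ forever.

The set of integers which are $\frac1i$-bad at stage $n$ for some pair of unions of levels of $C_{n_i}$ has $o(h_n^{1/3})$ elements, and so has $o(h_n^{2/3})$ differences. By the prime number theorem, for large $n$ there is a prime $M_{i+1}\in[\frac12h_n^{3/4},h_n^{3/4}]$ which does not divide $3h_n$ and is not one of these differences. Fix such an $n=n_{i+1}>n_i$, and set $s_j=M_i$ for $n_i\le j<n_{i+1}$.

Let $T$ be the resulting transformation. Since $s_j\le h_j^{3/4}$, the ratios $h_j/3^j$ are bounded and the measure is finite.

\begin{proof}[Proof of Theorem \ref{partial}]
It suffices to treat unions of levels $A$ and $B$. Given a large $t$, choose $j$ with $h_j/2\le t<h_{j+1}/2$ and $i$ with $n_i\le j<n_{i+1}$. Write $n=n_i$, $M=M_i=s_j$ and $u=t-h_j$. Below, $o(1)$ refers to $t\to\infty$. We have $M=o(h_n)$ and $|u|\le(\frac12+o(1))h_j$.

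Consider the points carried by $T^t$ from the first copy of $C_j$ in $C_{j+1}$ to the second, and from the second to the third. They give
\begin{equation}\label{two}
\mu(A\cap T^{-t}B)\ge\mu(I_{j+1})\bigl(k_j(u)+k_j(u-M)\bigr).
\end{equation}
By the choice of $M$, the integers $r$ and $r-M$ are never both $\frac1{i-1}$-bad at stage $n$. So, uniformly in $|r|<h_n$,
\begin{equation}\label{pair}
k_n(r)+k_n(r-M)\ge\mu(A)\mu(B)(h_n-|r|)-o(h_n).
\end{equation}

Let $\Gamma$ be the set of positions of the copies of $C_n$ in $C_j$. Then $k_j(v)=\sum_{\gamma,\gamma'\in\Gamma}k_n(v+\gamma-\gamma')$ for every $v$. Consider the pairs $(\gamma,\gamma')$ for which $r=u+\gamma-\gamma'$ satisfies $|r|<h_n$. There are at most $2|\Gamma|\le2h_j/h_n$ of them. The sum of $h_n-|r|$ over these pairs is the number of $a$ such that levels $a$ and $a+u$ of $C_j$ both lie in $C_n$. That number is at least
\[
h_j-|u|-2(h_j-|\Gamma|h_n)\ge(\tfrac12-o(1))h_j .
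\]
Summing \eqref{pair} over these pairs gives $k_j(u)+k_j(u-M)\ge(\frac12\mu(A)\mu(B)-o(1))h_j$. Since $h_j\mu(I_{j+1})\to\frac13$, the theorem follows from \eqref{two}.
\end{proof}

\section{Frozen spectral measures}\label{frozensec}

From now on $T$ is any rank-one transformation with $r_n\le R$ for all $n$.

\begin{definition}
The \textbf{frozen spectral measure} $\nu_{n,\theta}$ at stage $n$ and frequency $\theta$ is the probability measure on $\T$ with $\hat\nu_{n,\theta}(j)=\E_ne(\theta\tau_j)$. This sequence is positive definite by stationarity. Put
\[
W_n(\theta)=1-|\hat\nu_{n,\theta}(1)|=\frac12\min_{|\zeta|=1}\E_n|e(\theta\tau_1)-\zeta|^2,\qquad\eta_n=\E_n\min\Bigl(1,\frac{\tau_1-h_n}{h_n}\Bigr)^2 .
\]
\end{definition}

With $k$, $Q$ and $\gamma_i$ as in \eqref{visits}, comparing Fourier coefficients gives
\begin{equation}\label{rec}
\nu_{n,\theta}=\Delta(x)\,\nu_{k,\theta}(Qx),\qquad\Delta(x)=\frac1Q\Bigl|\sum_{i=0}^{Q-1}e(\gamma_i\theta+ix)\Bigr|^2 .
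\end{equation}
However large the spacers are, $\Delta$ has degree $Q-1$ and mean one, and $|\hat\Delta(Q-i)|\le i/Q$ for $1\le i\le Q$.

\begin{lemma}\label{eta}
$\sum_n\eta_n<\infty$. Moreover, for an absolute constant $C$ and all $\theta,\theta'$,
\[
W_n(\theta)\le2W_n(\theta')+C\eta_n\bigl(1+h_n^2\|\theta-\theta'\|^2\bigr).
\]
\end{lemma}
\begin{proof}
The set $I_n$ is partitioned into sets of relative measure $w_n/w_{k+1}$ on which $\tau_1=h_n+s_{k,i}$, one for each $k\ge n$ and $0\le i\le r_k-2$. As $h_n\ge w_n$ and $w_{n+1}\ge2w_n$,
\[
\sum_n\eta_n\le\sum_{k,i}\frac1{w_{k+1}}\sum_n\min\Bigl(w_n,\frac{s_{k,i}^2}{w_n}\Bigr)\le\sum_{k,i}\frac{4s_{k,i}}{w_{k+1}}<\infty .
\]
The quantity $W_n$ is unchanged if $\tau_1$ is replaced by $\tau_1-h_n$. The triangle inequality in $L^2(I_n)$ then gives
\[
\Bigl(\sqrt{2W_n(\theta)}-\sqrt{2W_n(\theta')}\Bigr)^2\le\E_n\bigl|e\bigl((\theta-\theta')(\tau_1-h_n)\bigr)-1\bigr|^2\le4\pi^2\eta_n\bigl(1+h_n^2\|\theta-\theta'\|^2\bigr).\qedhere
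\]
\end{proof}

The next lemma compares the true and frozen measures. It is important to compare norms rather than their squares, since this makes the error quadratic in the spacer lengths.

\begin{lemma}\label{freeze}
Let $q,L\ge1$ be integers, let $a,t_0\in\T$ and let $\theta=qt_0+a$. Let $F$ be a trigonometric polynomial of degree at most $Lh_n$. Then
\[
\Bigl(\|F\|_{L^2(\sigma_n(qt+a))}-\|F\|_{L^2(\nu_{n,\theta}(qh_n(t-t_0)))}\Bigr)^2\le C\eta_n\int|F(t)|^2\bigl(1+h_n^2\|t-t_0\|^2\bigr)\,dt,
\]
where $C$ depends only on $q$ and $L$.
\end{lemma}
\begin{proof}
By translation we may assume $t_0=0$. Write $h=h_n$. For real $x$, put $\phi(x)=\hat F(\lfloor x\rfloor)$ and $\phi'(x)=\phi(x+1)-\phi(x)$, and let
\[
\Psi(x)=\sum_je(\theta\tau_j)\phi(x-q\tau_j),\qquad\Psi_0(x)=\sum_je(\theta\tau_j)\phi(x-qjh).
\]
Expand $|\Psi|^2$ as a double sum, and use stationarity to shift the index of the conjugated factor to zero. The interval $[0,q\tau_1)$ is then replaced by the intervals $[q\tau_i,q\tau_{i+1})$, which tile $\mathbb R$. This gives
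\[
\E_n\int_0^{q\tau_1}|\Psi|^2dx=\sum_j\E_n\,e(\theta\tau_j)\int_{\mathbb R}\phi(x-q\tau_j)\overline{\phi(x)}\,dx=\int|F|^2\,d\sigma_n(qt+a).
\]
In the same way, $\E_n\int_0^{qh}|\Psi_0|^2dx=\int|F|^2\,d\nu_{n,\theta}(qht)$. So, with $\beta=\tau_1/h$, the two norms in the statement are those of $\sqrt\beta\,\Psi(\beta x)$ and $\Psi_0(x)$ in $L^2(I_n\times[0,qh))$.

Only terms with $|j|\le L+1$ contribute to these functions. Fix a point of $I_n$ and let $S=\sum_{|j|\le L+1}(\tau_{j+1}-\tau_j-h)$. Both functions have norm at most $(2L+3)\|\phi\|_2$ in $L^2[0,qh)$, and they coincide if $S=0$. If $1\le S\le h$ then $\sqrt\beta-1\le S/h$. In that case the arguments $\beta x-q\tau_j$ and $x-qjh$ differ by at most $2qS$, so
\[
|\phi(\beta x-q\tau_j)-\phi(x-qjh)|\le\sum_{|i|\le2qS}|\phi'(x-qjh+i)| .
\]
In every case, therefore, the distance between the two functions in $L^2[0,qh)$ is at most
\[
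C\min(1,S/h)\bigl(\|\phi\|_2+h\|\phi'\|_2\bigr).
\]
By stationarity, $\E_n\min(1,S/h)^2\le(2L+3)^2\eta_n$. Finally $\|\phi\|_2^2=\int|F|^2dt$ and $\|\phi'\|_2^2=\int|F|^2|e(t)-1|^2dt$.
\end{proof}

We now use the large prime. It provides two test functions which distinguish the lifts by $p$ and by $q$ whenever $W_n$ is not small.

\begin{lemma}\label{test}
Let $\ell>R$ be a prime dividing $p$ but not $q$, and let $d\ge1$. There are constants $K_0$ and $C_0$, and for each $K\ge K_0$ an integer $L$, with the following property.

Let $n\ge0$ and $\theta\in\T$, let $\nu'$ be a probability measure on $\T$, and let $U,U'\ge0$ be nonzero trigonometric polynomials of degree at most $d$. Put
\[
m=U(y)\,\nu_{n,\theta}(qy),\qquad m'=U'(y)\,\nu'(py),\qquad u=\int U\,dy .
\]
Then there are trigonometric polynomials $X_1,X_2\ge0$ of degree at most $L$, with $X_1+X_2\le1$, such that
\[
uW_{n+K_0}(\theta)\le C_0\bigl(2^{-K}uW_{n+K}(\theta)+H^2\bigr),\quad\text{where }H^2=\sum_{i=1}^2\Bigl(\sqrt{m(X_i)}-\sqrt{m'(X_i)}\Bigr)^2 .
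\]
\end{lemma}
\begin{proof}
Constants $c,C>0$ in this proof do not depend on $K$, and we omit $\theta$ from the notation. By compactness, nonnegative trigonometric polynomials of bounded degree satisfy $\int V_1V_2\ge c\int V_1\int V_2$.

Let $Y$ be the multiple of $\prod_{i=1}^{\ell-1}U'(y+i/\ell)$ with maximum $1$. The measure $Ym'$ is invariant under translation by $1/\ell$. The polynomial $V=\A_q(YU)\ge0$ has degree at most $\ell d$, and $cu\le\int V\le u$. Put $M=m(Y)=\int V\,d\nu_n$ and choose $K_0$ with $2^{K_0}\ge\ell d$.

For $k\ge n+K_0$, take $Q\ge2^{k-n}$ and $\Delta$ from \eqref{rec}, and let $g_k=\A_Q(V\Delta)\ge0$. For continuous $Z$,
\begin{equation}\label{gk}
\int Y(y)Z(qQy)\,dm=\int g_kZ\,d\nu_k .
\end{equation}
Since $V\Delta$ has degree less than $2Q$, the polynomial $g_k$ has degree at most one, and
\[
|\hat g_k(1)|\le\sum_{i=1}^{\ell d}|\hat V(i)\hat\Delta(Q-i)|\le Cu/Q .
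\]

First take $k=n+K_0$. A nonnegative polynomial of degree at most one satisfies $2|\hat g_k(1)|\le\hat g_k(0)$. Also $\hat g_k(0)=\int V\Delta\ge cu$, as $\Delta$ has degree less than $R^{K_0}$. So
\begin{equation}\label{lower}
M=\int g_k\,d\nu_k\ge\hat g_k(0)\bigl(1-|\hat\nu_k(1)|\bigr)\ge cuW_{n+K_0}.
\end{equation}

Now take $k=n+K$ and write $r=r_k$. Applying \eqref{rec} to the single stage $k$ gives $\hat\nu_k(r)=\hat\nu_{k+1}(1)$ and $|\hat\nu_k(r-1)|\ge1/r-|\hat\nu_{k+1}(1)|$. So there is $j\in\{r-1,r\}$ with $|\hat\nu_k(j)|\ge c_0:=1/(2R)$. Choose $\varphi$ so that $Z(x)=\frac12(1-\cos2\pi(jx+\varphi))$ satisfies $\int Z\,d\nu_k=\frac12(1-|\hat\nu_k(j)|)$. Using $1-\cos jx\le j^2(1-\cos x)$, we get
\[
\int Z\,d\nu_k\le\min\bigl(\tfrac12(1-c_0),\,R^2W_k\bigr).
\]
Define $X_1(y)=Y(y)Z(qQy)$ and $X_2=Y-X_1$. Their degrees are at most $L=\ell d+qR^{K+1}$.

Since $\ell>R$, it does not divide $jqQ$. The invariance of $Ym'$ then gives $m'(X_1)=m'(X_2)$. Hence $\sqrt{m(X_2)}-\sqrt{m(X_1)}\le\sqrt2H$, and so $m(X_2)-m(X_1)\le2H\sqrt M$.

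On the other hand, $g_k\le M+C2^{-K}u$ everywhere, because $\int g_k\,d\nu_k=M$ and the oscillation of $g_k$ is $4|\hat g_k(1)|$. By \eqref{gk}, $m(X_1)\le\frac12(1-c_0)M+C2^{-K}uW_k$. Therefore
\[
c_0M-2C2^{-K}uW_k\le m(X_2)-m(X_1)\le2H\sqrt M\le\frac{c_0}2M+\frac2{c_0}H^2 .
\]
Together with \eqref{lower}, this proves the lemma.
\end{proof}

\section{Disjointness of powers}\label{disjsec}

Let $\mathcal H=\{\theta\in\T:\sum_nW_n(\theta)<\infty\}$. We show that the common part of the two lifts lies over $\mathcal H$, and then that $\mathcal H$ carries no continuous spectrum.

\begin{proposition}\label{common}
Let $\ell>R$ be a prime dividing $p$ but not $q$, and let $a,b\in\T$. Let $\kappa$ be a measure dominated by both $\lambda=\sigma(qt+a)$ and $\lambda'=\sigma(pt+b)$. Then $qt+a\in\mathcal H$ for $\kappa$-almost every $t$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{test} with $d=p+q+2$. Fix $K\ge K_0$ with $4C_02^{-K}\le\frac12$, take the corresponding $L$, and fix $K'$ with $2^{K'}\ge L+2$. Constants $C$ below may depend on all of these and on $T$, but not on $n$.

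\emph{Partitions of unity.} We construct finite families $\G_n$ of nonnegative trigonometric polynomials of degree at most $2h_n$, each member $G$ having a center $t_G\in\T$, such that for all $t$,
\begin{equation}\label{unity}
\sum_{G\in\G_n}G(t)=1,\qquad\sum_{G\in\G_n}G(t)\,h_n^2\|t-t_G\|^2\le C .
\end{equation}
Let $J_n$ be the multiple of $(\sin(\pi\lceil h_n/2\rceil t)/\sin\pi t)^4$ with mean $1/h_n$. It has degree less than $h_n$ and satisfies $J_n(t)\le C(1+h_n\|t\|)^{-4}$. So the family $\mathcal J_n$ of its translates by $j/h_n$, $0\le j<h_n$, with centers $j/h_n$, satisfies \eqref{unity}. Put $\G_n=\mathcal J_n$ for $n<K'$.

Suppose $\G_n$ is defined, and let $G\in\G_n$ have $\kappa(G)>0$. Put $\theta_G=qt_G+a$ and $\theta_G'=pt_G+b$, and let
\[
U=\frac{\A_{h_n}\bigl[G(t+t_G)D_n(qt+\theta_G)\bigr]}{\lambda(G)},\qquad U'=\frac{\A_{h_n}\bigl[G(t+t_G)D_n(pt+\theta'_G)\bigr]}{\lambda'(G)} .
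\]
These are nonzero and have degree at most $d$. Lemma \ref{test}, with $\theta=\theta_G$ and $\nu'=\nu_{n,\theta_G'}$, provides $m$, $m'$, $u$, $X_1$ and $X_2$. If $\kappa(G)=0$, put $X_1=X_2=0$. In both cases let $X_3=1-X_1-X_2$ and
\[
G_i(t)=G(t)X_i\bigl(h_n(t-t_G)\bigr),\qquad i=1,2,3 .
\]
Let $\G_{n+K'}$ be the family of all products $G_iJ$ with $J\in\mathcal J_{n+K'}$, each given the center of $J$. Their degrees are at most $(L+2)h_n+h_{n+K'}\le2h_{n+K'}$, and \eqref{unity} holds.

\emph{Summable errors.} For $G\in\G_n$ with $\kappa(G)>0$, put
\[
H_G^2=\sum_{i=1}^3\left(\sqrt{\frac{\lambda(G_i)}{\lambda(G)}}-\sqrt{\frac{\lambda'(G_i)}{\lambda'(G)}}\right)^2 .
\]
The affinity $\sum_{G\in\G_n}\sqrt{\lambda(G)\lambda'(G)}$ lies in $[0,1]$. By the Cauchy--Schwarz inequality it does not increase when members are split into nonnegative summands. Splitting $G$ into $G_1,G_2,G_3$ decreases it by $\frac12\sqrt{\lambda(G)\lambda'(G)}H_G^2\ge\frac12\kappa(G)H_G^2$. Telescoping along each residue class modulo $K'$ gives $\sum_n\sum_{G\in\G_n}\kappa(G)H_G^2\le2K'$.

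Next put
\[
B_G=\int G(t)D_n(qt+a)\bigl(1+h_n^2\|t-t_G\|^2\bigr)\,dt,
\]
and define $B_G'$ in the same way with $D_n(pt+b)$. By \eqref{unity}, $\sum_{G\in\G_n}(B_G+B'_G)\le C$. Setting
\[
\delta_G^2=H_G^2+\eta_n\frac{B_G}{\lambda(G)}+\eta_n\frac{B'_G}{\lambda'(G)},
\]
we conclude from Lemma \ref{eta} that
\begin{equation}\label{errors}
\sum_n\sum_{G\in\G_n}\kappa(G)\delta_G^2<\infty .
\end{equation}

\emph{The local inequality.} By the Fej\'er--Riesz theorem, $G_i(t)D_n(qt+a)=|F(t)|^2$ for a polynomial $F$ of degree at most $(L+d)h_n$. By \eqref{riesz}, the squares of the two norms in Lemma \ref{freeze}, with $t_0=t_G$, are $\lambda(G_i)$ and $\lambda(G)m(X_i)$. So
\[
\bigl|\sqrt{\lambda(G_i)/\lambda(G)}-\sqrt{m(X_i)}\bigr|\le C\delta_G .
\]
The same holds for $\lambda'$ and $m'$, and with $G$ and $1$ in place of $G_i$ and $X_i$. Thus the quantity $H$ in Lemma \ref{test} is at most $C\delta_G$, and $|\sqrt{m(1)}-1|\le C\delta_G$.

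If $C\delta_G\le\frac12$ then $\frac14\le m(1)\le(2d+1)u$, and dividing by $u$ in Lemma \ref{test} gives
\begin{equation}\label{local}
W_{n+K_0}(\theta_G)\le C_02^{-K}W_{n+K}(\theta_G)+C\delta_G^2 .
\end{equation}
For larger $\delta_G$, \eqref{local} holds after increasing $C$, since $W_{n+K_0}\le1$.

\emph{Summation.} Let $\overline W_n=\int W_n(qt+a)\,d\kappa\le1$. Multiply \eqref{local} by $\kappa(G)$ and sum over $\G_n$. On each side, use Lemma \ref{eta} to replace $\theta_G$ by $qt+a$ under the integral against $G\,d\kappa$. By \eqref{unity} and $h_{n+K}\le Ch_n$, the resulting errors are $O(\eta_{n+K_0}+\eta_{n+K})$. With \eqref{errors}, we obtain
\[
\overline W_{n+K_0}\le4C_02^{-K}\overline W_{n+K}+\epsilon_n\le\tfrac12\overline W_{n+K}+\epsilon_n,\qquad\sum_n\epsilon_n<\infty .
\]
Summing over $n\le n_1$ gives $\frac12\sum_{n\le n_1}\overline W_{n+K_0}\le\frac12K+\sum_n\epsilon_n$. Hence $\sum_n\overline W_n<\infty$.
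\end{proof}

The second step requires a comparison of $\sigma$ with the probability measure $\sigma^{(n)}=D_n\sigma_{n+1}$, obtained by deleting one factor from the Riesz product. Note that $\sigma=\Delta_n\sigma^{(n)}$.

\begin{lemma}\label{delete}
If $0\le G\le1$ is a trigonometric polynomial of degree at most $d$, then
\[
\int G\,d\sigma^{(n)}\le\int G\,d\sigma+\frac{2d}{w_n}.
\]
\end{lemma}
\begin{proof}
We may assume $d<w_n\le h_n$. Write $G=|\sum_{i=0}^d\phi(i)e(i\theta)|^2$, and let $A\subseteq[0,h_n)$ index the levels of $C_n$ which make up $I_0$. The degree of $GD_n$ is less than $h_{n+1}$, and $\hat\sigma_{n+1}(k)=0$ for $0<|k|<h_{n+1}$. So
\[
\int G\,d\sigma^{(n)}=\int GD_n\,d\theta=\frac1{w_n}\sum_x|\phi*1_A(x)|^2 .
\]
For $d\le x<h_n$, the number $\phi*1_A(x)$ is the value of $\sum_i\phi(i)1_{I_0}\circ T^{-i}$ on level $x$. These $x$ therefore contribute at most $\int G\,d\sigma$. The values at $x<d$ involve only $A\cap[0,d)$, and those at $x\ge h_n$ only $A\cap[h_n-d,h_n)$. Convolution with $\phi$ is a contraction of $\ell^2(\Z)$, so these contribute at most $2d/w_n$.
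\end{proof}

\begin{proposition}\label{atomic}
$\sigma_c(\mathcal H)=0$.
\end{proposition}
\begin{proof}
Put $b_{n,i}=s_{n,i}-s_{n,0}$ for $0\le i\le r_n-2$ and $b_{n,r_n-1}=s_{n+1,0}-s_{n,0}$. Define the following functions of $\theta$:
\[
y_n=\|c_{n,1}\theta\|,\qquad u_n=\sum_i\|b_{n,i}\theta\|,\qquad v_n=\sum_{j\ge n}\frac{w_n}{w_j}u_j .
\]
The return time $\tau_1$ takes each value $c_{n,1}+b_{n,i}$ with probability at least $R^{-2}$, and $b_{n,0}=0$. So $u_n^2\le CW_n$. We have $c_{n,i}=ic_{n,1}+\sum_{j<i}b_{n,j}$ and $c_{n+1,1}=r_nc_{n,1}+\sum_jb_{n,j}$. Comparing $\sum_ie(c_{n,i}\theta)$ with a geometric series, we get
\begin{equation}\label{geom}
\|r_nc_{n,1}\theta\|\le y_{n+1}+u_n,\qquad\sqrt{r_n\Delta_n}\,\sin\pi y_n\le\sin\pi y_{n+1}+C_1u_n
\end{equation}
for a constant $C_1$. We establish three facts.

\emph{(i) For $\sigma_c$-almost every $\theta$, there are infinitely many $n$ with $y_n>1/(8R)$.}

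Let $n_0$ be so large that $c_{n+1,1}\le2Rc_{n,1}$ for all $n\ge n_0$. Suppose two points at distance $0<\delta\le1/(4Rc_{n_0,1})$ both satisfy $y_n\le1/(8R)$ for all $n\ge n_0$. Then $\|c_{n,1}\delta\|\le1/(4R)$ for all $n\ge n_0$. But the first such $n$ with $c_{n,1}\delta>1/(4R)$ has $c_{n,1}\delta\le\frac12$, a contradiction. So the exceptional set is countable.

\emph{(ii) For $\sigma$-almost every $\theta$, there are infinitely many $k$ with $y_{k+1}\le2C_1u_k$.}

If this fails at $\theta$, then for all large $n$ we have $y_n>0$ and, by \eqref{geom}, $\sqrt{r_n\Delta_n}\sin\pi y_n\le\frac54\sin\pi y_{n+1}$. Multiplying these gives $D_n(\theta)=O((25/32)^n)$. But $\int D_n^{-1}d\sigma\le1$ by \eqref{riesz}, so $\sum_{n\ge1}n^{-2}D_n^{-1}$ is finite $\sigma$-almost everywhere.

\emph{(iii) For every $C_2$ and $\sigma$-almost every $\theta\in\mathcal H$, there are only finitely many $n$ with $\Delta_n\le C_2v_n^2$.}

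Let $z_j=\frac1{2R}\sum_i\sin^2\pi b_{j,i}\theta$, which lies in $[0,\frac12]$ and is comparable to $u_j^2$. The product $\Pi=\prod_j(1-z_j)$ is positive on $\mathcal H$. The polynomials $G_j=z_j\prod_{i<j}(1-z_i)$ satisfy $\sum_jG_j\le1$ and have degree at most $d_j=2\sum_{i\le j+1}s_i$. Since the measure is finite, $\sum_jd_j/w_j<\infty$.

By the Cauchy--Schwarz inequality, $\Pi v_n^2\le C\sum_{j\ge n}(w_n/w_j)^{3/2}G_j$. So by Lemma \ref{delete},
\begin{align*}
\sum_n\int_{\{\Delta_n\le C_2v_n^2\}}\Pi\,d\sigma&\le C_2\sum_n\int\Pi v_n^2\,d\sigma^{(n)}\\
&\le C\sum_j\sum_{n\le j}\Bigl(\frac{w_n}{w_j}\Bigr)^{3/2}\Bigl(\int G_j\,d\sigma+\frac{2d_j}{w_n}\Bigr)\le C\Bigl(1+\sum_j\frac{d_j}{w_j}\Bigr)<\infty .
\end{align*}
The Borel--Cantelli lemma for the measure $\Pi\sigma$ gives (iii).

Now suppose $\theta$ satisfies the conclusions of (i) and (ii). Take a large $k$ as in (ii), and let $n\le k$ be the largest index with $y_n>1/(8R)$. For $n<j\le k$, \eqref{geom} gives $r_jy_j\le y_{j+1}+u_j$. Iterating this and using $y_{k+1}\le2C_1u_k$, we get $y_{n+1}\le Cv_n$. The second inequality of \eqref{geom} then gives $\Delta_n\le C_2v_n^2$, with $C_2$ depending only on $R$. Since $n\to\infty$ as $k\to\infty$, this happens for infinitely many $n$. By (iii), the points of $\mathcal H$ with this property form a $\sigma$-null set.
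\end{proof}

\begin{proof}[Proof of Theorem \ref{disj}]
Write $p=gp'$ and $q=gq'$ with $p',q'$ coprime. By symmetry, we may assume that a prime $\ell>R$ divides $p'$. Let $p_*\sigma$ and $q_*\sigma$ be the images of $\sigma$ under multiplication by $p$ and by $q$. If the conclusion fails, some nonzero continuous measure is dominated by both.

Comparing Fourier series, the lifts of $p_*\sigma$ and $q_*\sigma$ under $t\mapsto gp'q't$ are
\[
\frac1p\sum_{j=0}^{p-1}\sigma(q't+j/p)\qquad\text{and}\qquad\frac1q\sum_{j=0}^{q-1}\sigma(p't+j/q).
\]
So for some $a$ and $b$, a nonzero continuous measure $\kappa$ is dominated by both $\sigma(q't+a)$ and $\sigma(p't+b)$. The image of $\kappa$ under $t\mapsto q't+a$ is continuous and dominated by $\sigma$. By Proposition \ref{common} it is carried by $\mathcal H$, which contradicts Proposition \ref{atomic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
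By Theorem \ref{disj}, the first statement implies the second. The second implies the third by \cite{HP}. The third implies the fourth, since the graph of an isomorphism supports a joining other than the product. By Theorem \ref{iso}, the fourth implies the first.
\end{proof}

\end{document}
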